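\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Field concentration between two balls]{Field Concentration between Two Balls of Arbitrary Conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal gradient estimates are obtained for the conductivity equation
\[
\nabla\cdot(k(x)\nabla u)=0
\]
in dimension $d\ge3$, where $k$ equals $k_1$ and $k_2$ in two balls a distance $\varepsilon$ apart and equals $1$ elsewhere. The radii are arbitrary, and the estimates hold uniformly in $\varepsilon$, $k_1$ and $k_2$. For $d=3$ the gradient is of order $\delta^{-2}/\log(2+1/\delta)$ with $\delta=\sqrt\varepsilon+k_1^{-1}+k_2^{-1}$ if $k_1,k_2>1$, and of order $(\sqrt\varepsilon+k_1+k_2)^{\sqrt2-2}$ if $k_1,k_2<1$. It is bounded otherwise. Derivatives of every order are also estimated. This answers, for two balls, questions of Li and Vogelius that had been answered for two discs in the plane. The proof rests on the uniform analysis of a three-term recurrence relation at a transition point. As an illustration, we show that uniform applied fields attain the gradient bounds.
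\end{abstract}

\maketitle

\section{Introduction}

Many composite materials contain inclusions that almost touch, and the electric field or heat flux in the narrow gaps may far exceed the applied one. The question of how large it can be has been studied intensively since the numerical experiments of Babu\v{s}ka \textit{et al.}~\cite{BASL}. The standard model is
\begin{equation}\label{pde}
\nabla\cdot(k(x)\nabla u)=0,\qquad
k(x)=\begin{cases}k_i,&x\in B_i,\ i=1,2,\\ 1,&\text{elsewhere},\end{cases}
\end{equation}
where $B_1,B_2\subset\mathbb R^d$ are a small distance $\varepsilon$ apart. For fixed $k_1,k_2\in(0,\infty)$ the gradient is bounded independently of $\varepsilon$; see Bonnetier and Vogelius~\cite{BV}, Li and Vogelius~\cite{LV}, and Li and Nirenberg~\cite{LN}. Li and Vogelius asked how the bound depends on the conductivities and the distance, and whether higher derivatives can be bounded too. These are the problems called (b) and (c) in \cite{DL}.

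For two discs in the plane the answers are known. Put
\begin{equation}\label{kappa}
\tau_i=\frac{k_i-1}{k_i+1},\qquad \kappa=1-\tau_1\tau_2,\qquad \delta_0=\kappa+\sqrt\varepsilon .
\end{equation}
Ammari \textit{et al.}~\cite{AKL,AKLLL} showed that the gradient is of order $\delta_0^{-1}$. Dong and Zhang~\cite{DZ} and Dong and Li~\cite{DL} treated higher derivatives and general solutions. The case $\tau_1\tau_2<0$ was examined by Ji and Kang~\cite{JK} and Dong and Yang~\cite{DY}. The explicit formulas behind these results exist because the plane transmission problem is invariant under inversions.

For $d\ge3$ this invariance is lost, and the sharp rates known to us concern the degenerate conductivities. For perfect conductors, Bao, Li and Yin~\cite{BLY} found the rates $(\varepsilon|\log\varepsilon|)^{-1}$ for $d=3$ and $\varepsilon^{-1}$ for $d\ge4$; see also Lim and Yun~\cite{LY}. For insulators, after work of Yun~\cite{Yun}, Li and Yang~\cite{LiYang} and Weinkove~\cite{Wei}, the rate was shown by Dong, Li and Yang~\cite{DLY} to be $\varepsilon^{(\alpha-1)/2}$, where
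\begin{equation}\label{alpha}
\alpha=\tfrac12\Big[\sqrt{(d-1)^2+4(d-2)}-(d-1)\Big]\in(0,1).
\end{equation}
For a large finite conductivity $k$, the formal analysis of Batchelor and O'Brien~\cite{BO} identified $k^2\varepsilon$ as the governing parameter. We know of no sharp estimate for $d\ge3$ that is uniform in both the conductivities and the distance.

Separation of variables reduces the problem for two balls to a three-term recurrence relation; see Love~\cite{Love} and Goyette and Navon~\cite{GN}. Its characteristic roots coalesce as $\varepsilon\to0$. Recurrences with coalescing roots are the subject of the transition point theory of Wang and Wong~\cite{WW}. We take our approach from Cao and Li~\cite{CL}, who treated a transition point at the origin. They shift the index and pass to a stretched variable, in which the recurrence resembles a differential equation with a regular singular point. They then compare true and approximate solutions by a summation equation, uniformly up to that point.

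In this paper we use that approach to answer both questions of Li and Vogelius for two balls in every dimension $d\ge3$. The theorem of \cite{CL} does not apply as it stands, since we have a system with a second singular point, at distance about $\kappa$ from the first. All the estimates we need are therefore proved below. Inclusions other than balls are not considered.

\section{Motivation leading to the estimates}

Let $d\ge3$, $\lambda=(d-2)/2$ and $x=(x',x_d)$. Let $B_i$ be a ball of radius $r_i$. After a rigid motion, the centres are $(0,c\coth h_1)$ and $(0,-c\coth h_2)$, where $c=r_1\sinh h_1=r_2\sinh h_2$. Put $h=h_1+h_2$, $c_i=\sinh h_i$ and $i'=3-i$. The radii are fixed and $\varepsilon$ is small, so
\[
c\asymp h_1\asymp h_2\asymp h\asymp\sqrt\varepsilon .
\]
Fix numbers $2\max(r_1,r_2)<R_1<R'<R_2<R$. We assume that $k_i\ne1$, since otherwise $B_i$ is absent.

Let $u$ be a bounded weak solution of \eqref{pde} in $|x|<R$. It is smooth up to each sphere from either side. Let $u_i$ be the single layer potential on $\partial B_i$ whose normal derivative has the same jump as that of $u$. Then
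\begin{equation}\label{dec}
u=H+u_1+u_2,\qquad \sup_{|x|\le R_2}|H|\le C\sup|u|,
\end{equation}
where $H$ is harmonic in $|x|<R$. The bound holds because Green's formula gives $H$ in terms of the Cauchy data of $u$ on a sphere surrounding both balls.

The equation is invariant under rotations of $x'$. We therefore first consider a \emph{mode of order $m$}, that is, a solution $u=P(x')v(|x'|,x_d)$, where $P$ is a fixed homogeneous harmonic polynomial of degree $m$. For $j=0,1,\dots$ we write
\[
\L\!\!\!\!\phantom{\L}\Lambda=\lambda+m,\quad N=j+\Lambda,\quad t=Nh,\quad E=\e^{-t},\quad \Phi_i=\e^{-Nh_i}.
\]
Bispherical coordinates $\xi\in\mathbb R$, $\omega=(\omega',\mu)\in S^{d-1}$ are defined by
\[
x'=\frac{c\,\omega'}{p},\qquad x_d=\frac{c\sinh\xi}{p},\qquad p=\cosh\xi-\mu,\qquad \mu=\cos\theta .
\]
The Euclidean metric is $(c/p)^2(d\xi^2+d\omega^2)$, and $B_1=\{\xi>h_1\}$, $B_2=\{\xi<-h_2\}$. On a sphere $\xi=\text{const}$, we say that $u$ has the \emph{coefficients} $g(j)$ if
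\begin{equation}\label{coef}
u=P(x')(2p)^\Lambda\sum_{j=0}^\infty g(j)C_j^\Lambda(\mu),
\end{equation}
where $C_j^\Lambda$ is the Gegenbauer polynomial. The coefficients of a harmonic function are linear combinations of $\e^{\pm N\xi}$. Those of $u_1$ and $u_2$ are $\e^{-N|\xi-h_1|}s_1$ and $\e^{-N|\xi+h_2|}s_2$, for some rapidly decreasing sequences $s_1,s_2$.

To find the coefficients of $H$, we use the expansion of a point source on the axis,
\begin{equation}\label{gen}
\Big(\frac{1-c^2\zeta^2}{1-2\zeta x_d+\zeta^2|x|^2}\Big)^{\Lambda}
=(2p)^\Lambda\sum_{j=0}^\infty\e^{-N|\xi|\pm2N\artanh c\zeta}C_j^\Lambda(\mu).
\end{equation}
It holds for $|\zeta|\le1/R_1$, with the upper sign in $B_1$ and the lower sign in $B_2$. Suppose that $|H|\le1$ in $|x|\le R_2$. Then $H=P\sum_lV_l|x|^lC_l^\Lambda(x_d/|x|)$ with $V_l=O(R'^{-l})$. Hence the coefficients of $H$ on $\partial B_1$ and $\partial B_2$ are
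\begin{equation}\label{ai}
a_1=\Phi_1A(t),\qquad a_2=\Phi_2A(-t),
\end{equation}
where
\[
A(t)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1/R_1}\Big(\sum_lV_l\zeta^{-l}\Big)\frac{\exp(2th^{-1}\artanh c\zeta)}{(1-c^2\zeta^2)^{\Lambda}}\,\frac{d\zeta}{\zeta}.
\]
Since $R_1>2r_i$, there is a fixed $\beta<1$ such that, for all $l$ and $q$,
\begin{equation}\label{Abound}
(1+t)^q|A^{(l)}(\pm t)|\le C_{l,q}\,\Phi_i^{-\beta},\qquad i=1,2.
\end{equation}
Expanding \eqref{gen} in powers of $\zeta$ also gives the following fact. If $Q$ is a polynomial of degree $l$, then $\Phi_iQ(t)$ are the coefficients on $\partial B_i$ of a harmonic polynomial of degree $m+l$.

The coefficients of $u$ on $\partial B_i$ are $f_i=a_i+s_i+Es_{i'}$. Let $U=p^{-\lambda}u$ and $U_1=p^{-\lambda}u_1$, and let $\cN$ denote multiplication of coefficients by $N$. On $\partial B_1$, the derivative $\partial_\xi U$ equals $-\cN U$ from inside and $-\cN U+2\cN U_1$ from outside. Continuity of the flux thus reads
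\[
p\,\cN\Big(U+\frac{2U_1}{k_1-1}\Big)=\lambda c_1U.
\]
Introduce
\[
\sigma_i=\frac{s_i}{\tau_i},\qquad w_i=\sigma_i+\tau_{i'}E\sigma_{i'},\qquad z_i=a_i+w_i,\qquad D=1-\tau_1\tau_2E^2.
\]
Then
\begin{equation}\label{alg}
\sigma_i=\frac{w_i-\tau_{i'}Ew_{i'}}{D},\qquad f_i=z_i-(1-\tau_i)\sigma_i=z_i-\frac{2s_i}{k_i-1}.
\end{equation}
By the recurrence relation of $C_j^\Lambda$, the operator $(1-\mu)\cN$ acts on coefficients as
\[
\cB X(j)=-\tfrac12(j+2\Lambda)[X(j+1)-X(j)]+\tfrac12\,j\,[X(j)-X(j-1)].
\]
We arrive at the three-term recurrence relations
\begin{equation}\label{rec}
h^{-1}\cB z_i=\lambda\frac{c_i}{h}f_i-\frac{\cosh h_i-1}{h^2}\,t\,z_i,\qquad i=1,2.
\end{equation}

Formally, $h^{-1}\cB\approx-\frac t2\frac{d^2}{dt^2}-\Lambda\frac d{dt}$. This has a regular singular point at $t=0$, which we call the transition point. Near it $D\asymp\kappa+t$. When $k_1=k_2=0$, the sum of the two equations leads to $\cB X+\lambda X/N\approx0$. In the normal form of \cite{CL} this corresponds to Bessel functions of order $\nu=\sqrt{(2\Lambda-1)^2+8\lambda}$, and it has a solution growing like $N^{\alpha_m}$, where
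\begin{equation}\label{alm}
\alpha_m=\tfrac12(\nu-2\Lambda+1),\qquad \alpha_m^2+(2\Lambda-1)\alpha_m=2\lambda .
\end{equation}
Note that $\alpha_0=1$, $\alpha_1=\alpha$, and $0<\alpha_m<1$ for $m\ge1$. This suggests that the exponent \eqref{alpha} persists for $\kappa>0$, with $\sqrt\varepsilon$ replaced by $\delta_0$. Our main result confirms this.

\begin{thm}\label{main}
Let $d\ge3$, $n\ge1$ and $2\max(r_1,r_2)<R'<R$. With $\delta_0$ and $\alpha$ as in \eqref{kappa} and \eqref{alpha}, put
\[
M_n=\begin{cases}
\delta_0^{-n-1}/\log(2+1/\delta_0),&k_1,k_2>1,\ d=3,\\
\delta_0^{-n-1},&k_1,k_2>1,\ d\ge4,\\
\delta_0^{\alpha-n},&k_1,k_2<1,\\
1,&(k_1-1)(k_2-1)<0.
\end{cases}
\]
There are positive constants $\varepsilon_0$ and $C$, depending only on $d,n,r_1,r_2,R',R$, with the following property. For $0<\varepsilon\le\varepsilon_0$ and $k_1,k_2\in(0,\infty)\setminus\{1\}$, every bounded weak solution of \eqref{pde} in $|x|<R$ satisfies
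\begin{equation}\label{est}
|\nabla^nu(x)|\le CM_n\sup|u|,\qquad |x|\le R',\quad x\notin\partial B_1\cup\partial B_2 .
\end{equation}
For $n=1$ the estimate is optimal for all these $\varepsilon,k_1,k_2$: there is a nonzero solution with $\sup_{|x|\le R'}|\nabla u|\ge C^{-1}M_1\sup|u|$.
\end{thm}

\begin{rem}
We have $\kappa\asymp k_1^{-1}+k_2^{-1}$ if $k_1,k_2>1$, and $\kappa\asymp k_1+k_2$ if $k_1,k_2<1$. Letting $k_i\to\infty$ or $k_i\to0$ in $M_1$ gives the rates of \cite{BLY} and \cite{DLY}. For fixed conductivities, all derivatives stay bounded as $\varepsilon\to0$. We do not claim optimality for $n\ge2$.
\end{rem}

\section{Two preliminary lemmas}

In Sections 3--5 we consider one mode, normalized by $|H|\le1$ in $|x|\le R_2$. Implied constants may depend on the fixed data, on $P$, and on the quantities $l,q,T$ below. They never depend on $\varepsilon,k_1,k_2,j$ or $u$. Write
\[
\Delta X(j)=X(j+1)-X(j),\qquad \partial=h^{-1}\Delta,\qquad \delta=\kappa+t,
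\]
so that $\delta\ge\delta(0)\asymp\delta_0$. We say that $X\in\cS_l(\gamma)$ if, for every $T$,
\[
|\partial^qX|\lesssim\delta^{\gamma-q}\qquad\text{for $t\le T$ and $0\le q\le l$}.
\]
We put $\cS(\gamma)=\bigcap_l\cS_l(\gamma)$. In formulas, $\cS(\gamma)$ stands for a member of this class. These classes decrease as $\gamma$ increases, and the exponents add under multiplication. If $\partial X\in\cS_l(\gamma-1)$ and $\gamma>0$, then $X-X(0)\in\cS_{l+1}(\gamma)$. Clearly $1/D\in\cS(-1)$. We call $X$ \emph{decaying} if for every $l$ there is a fixed $\eta>0$ with $|\partial^lX|\lesssim\e^{-\eta t}$ for $t\ge1$.

Let
\[
\varpi(j)=C_j^\Lambda(1)=\frac{(2\Lambda)_j}{j!}\asymp N^{2\Lambda-1},\qquad b(j)=(j+2\Lambda)\varpi(j)\asymp N^{2\Lambda}.
\]
Since $b(j)=(j+1)\varpi(j+1)$, summation by parts gives, for any $X$ and any positive $y$,
\begin{equation}\label{green}
b(j)y(j)y(j+1)\,\Delta\Big(\frac Xy\Big)(j)=-2\sum_{l=0}^j\varpi(l)\,[y\,\cB X-X\,\cB y](l).
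\end{equation}
The right side is unchanged if a multiplication operator is added to $\cB$. This is our summation equation.

\begin{lem}\label{reg}
\textup{(i)} If $h^{-1}\cB X\in\cS_l(\gamma)$ with $\gamma>-1$, then $\partial X\in\cS_l(\gamma)$.

\textup{(ii)} If $X$ is rapidly decreasing and $|\partial^l(h^{-1}\cB X)|\lesssim\e^{-\eta t}$ for $t\ge1$, then $|\partial^{l+1}X|\lesssim\e^{-\eta t}$ for $t\ge1$.
\end{lem}

\begin{proof}
Write $\cB_\Lambda$ for $\cB$. A direct calculation shows that $\Delta\cB_\Lambda=\cB_{\Lambda+1/2}\Delta$. Apply \eqref{green} to $\partial^qX$, with $y=1$ and with $\Lambda+q/2$ in place of $\Lambda$. We get
\[
|\partial^{q+1}X(j)|\lesssim N(j)^{-2\Lambda-q}\sum_{i\le j}N(i)^{2\Lambda+q-1}|\partial^q(h^{-1}\cB X)(i)|.
\]
For $i\le j$ we have $\delta(j)N(i)/N(j)\le\delta(i)\le\delta(j)$. Since $2\Lambda+\gamma>0$, part (i) follows. If $X$ is rapidly decreasing, the full sum in \eqref{green} vanishes. We may then sum over $i>j$ instead, which gives (ii).
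\end{proof}

The next lemma converts bounds for coefficients into pointwise bounds. Its dyadic argument is the usual one for localized polynomial kernels; cf.~\cite{PX}.

\begin{lem}\label{point}
Let $g\in\cS(\gamma)$ be decaying, and let $\phi$ be the harmonic function in $B_i$ with coefficients $g$ on $\partial B_i$. Then, for every $n\ge0$,
\[
\sup_{B_i}|\nabla^n\phi|\lesssim K:=1+\delta_0^{\gamma+m-n}.
\]
\end{lem}

\begin{proof}
Take $i=1$ and put $r=n-m$. We first reduce to the case
\begin{equation}\label{red}
|\partial^lg|\lesssim Kt^{r-l}\e^{-\eta t}\qquad\text{for all $j$ and $l$},
\end{equation}
where $\eta>0$ may depend on $l$. If $r\le0$, this holds already. If $r\ge1$, let $Q(t)$ be the polynomial of degree less than $r$ that interpolates $g/\Phi_1$ at $j=0,\dots,r-1$. By Newton's formula its coefficients are $O(K)$. Also $|\partial^l(g/\Phi_1)|\lesssim Kt^{r-l}$ for $l\ge r$ and bounded $t$. Hence $g-\Phi_1Q$ satisfies \eqref{red}. Subtracting $\Phi_1Q$ changes $\phi$ by a polynomial of degree less than $n$.

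Suppose next that $X$ is supported where $N\asymp L$ and satisfies $|\Delta^lX|\lesssim L^{-l}$. Then, for every $q$,
\begin{equation}\label{loc}
\Big|\sum_jX(j)C_j^\Lambda(\cos\theta)\Big|\lesssim L^{2\Lambda}(1+L\theta)^{-q}.
\end{equation}
For $q=0$ this follows from $|C_j^\Lambda|\le\varpi(j)$. Multiplication of the sum by $1-\mu$ replaces $X$ by $\cB(X/N)$, which is $L^{-2}$ times a sequence of the same kind. Iterating this gives \eqref{loc}.

Split $g$ by a smooth dyadic partition of unity, and let $\phi_L$ correspond to the piece with $N\asymp L$. It is a finite sum, so it is harmonic across $\partial B_1$. Fix a point of $\partial B_1$ and put $\vartheta=\theta+h$. Consider the ball about this point, in the metric $d\xi^2+d\omega^2$, whose radius is a small multiple of $\min(1/L,\vartheta)$. On it we have $p\asymp\vartheta^2$, $|x'|\lesssim h/\vartheta$ and $|\xi-h_1|\le1/L$. By \eqref{coef}, \eqref{red} and \eqref{loc}, on this ball
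\[
|\phi_L|\lesssim K(Lh)^{r}\e^{-\eta Lh}(h/\vartheta)^m(L\vartheta)^{2\Lambda}(1+L\theta)^{-q}.
\]
The ball contains a Euclidean ball about the same point, of radius comparable to $(h/\vartheta)(1+L\vartheta)^{-1}$. Interior estimates for harmonic functions, together with $1+L\vartheta\le(1+L\theta)(1+Lh)$, now give
\[
|\nabla^n\phi_L|\lesssim K(L\vartheta)^{r+2\Lambda}(1+L\vartheta)^{n-q}
\]
at the chosen point. Since $r+2\Lambda>0$, the sum over dyadic $L$ is $O(K)$ when $q$ is large. The maximum principle extends the bound from $\partial B_1$ to $B_1$.
\end{proof}

\section{Bounds for coefficients}

\begin{lem}\label{apriori}
We have $|z_i|+|w_i|\lesssim\Phi_i^{1-\beta}$ for all $j$. The sequences $z_i,w_i,\sigma_i,s_i,f_i$ are decaying.
\end{lem}

\begin{proof}
Define
\begin{gather*}
\cT_iX=c_i^{-1}[\cB X+(\cosh h_i-1)NX]-\lambda X,\\
(\cL X)_i=\cT_iX_i+\lambda(1-\tau_i)\frac{X_i-\tau_{i'}EX_{i'}}{D}.
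\end{gather*}
By \eqref{alg}, equation \eqref{rec} is the same as
\begin{equation}\label{Teq}
\cT_iz_i+\lambda(1-\tau_i)\sigma_i=0.
\end{equation}
Let $\cL^\sharp$ be $\cL$ with the factor $\tau_{i'}$ in the numerator replaced by $|\tau_{i'}|$. Its off-diagonal entries are nonpositive, and $\cL^\sharp|X|\le|\cL X|$ for real $X$. From
\[
\cB\e^{-N\eta}=[\Lambda\sinh\eta-N(\cosh\eta-1)]\,\e^{-N\eta}
\]
we find that $\cT_i\Phi_i=m\Phi_i$. Therefore
\[
(\cL^\sharp\Phi)_i=(m+\lambda q_i)\Phi_i,\qquad q_i=(1-\tau_i)\frac{1-|\tau_{i'}|\Phi_{i'}^2}{D}>0.
\]

We need a comparison principle: if $\cL^\sharp X\le0$ and $X\to0$ as $j\to\infty$, then $X\le0$. To prove it, note that $\cL^\sharp1>0$ for large $j$. Hence $\cL^\sharp(1+C\Phi)>0$ everywhere for some $C$, which may depend on all parameters. A positive maximum of $X_i/(1+C\Phi_i)$ over $i$ and $j$ would give $\cL^\sharp X>0$ at that point.

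If $m\ge1$, take $X=w$. Then $(\cL X)_i=-\cT_ia_i=O(\Phi_i^{1-\beta})$ by \eqref{Abound}. If $m=0$, subtract a bounded constant from $u$ so that $A(0)=0$; this does not change $w$. Take $X=z$. Then
\[
(\cL X)_i=\lambda(1-\tau_i)\frac{a_i-\tau_{i'}Ea_{i'}}{D}.
\]
The numerator is $O(\min(t,1)\Phi_i^{1-\beta})$, and $\min(t,1)\lesssim1-|\tau_{i'}|\Phi_{i'}^2$. In both cases, therefore,
\begin{equation}\label{src}
|(\cL X)_i|\lesssim(m+q_i)\Phi_i^{1-\beta}.
\end{equation}

Let $\chi_0(t)\in[0,1]$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
\[
\Psi_i=C_1\Phi_i+\rho_i\chi_0(t)\Phi_i^{1-\beta},\qquad \rho_i=m+1-\tau_i .
\]
The second term contributes nothing to $\cL^\sharp\Psi$ for $t<\frac12$. For $t\ge\frac12$ we have $m+q_i\asymp\rho_i$, and its contribution to the coupling term is at least $-C\rho_i\Phi_i$. Its image under $\cT_i$ is at least $\rho_i\Phi_i^{1-\beta}$ for $t$ larger than a fixed $t_1$, and is $O(\rho_i)$ for $t\le t_1$. Hence, for a large fixed $C_1$,
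\[
(\cL^\sharp\Psi)_i\gtrsim(m+q_i)\Phi_i^{1-\beta}.
\]
By \eqref{src} and the comparison principle, $|X_i|\lesssim\Psi_i$. This proves the first assertion.

For $t\ge1$, all difference quotients of $1/D$ are bounded. The second assertion follows from \eqref{alg}, \eqref{rec} and Lemma~\ref{reg}(ii), by induction on the order.
\end{proof}

\section{Solutions near the transition point}

We distinguish two cases. In \emph{Case I}, $\max(k_1,k_2)>\frac12$. In \emph{Case II}, $k_1,k_2\le\frac12$. In Case I we have $1-\tau_i\lesssim\kappa$, and moreover $\kappa\asymp1$ unless $k_1,k_2>1$.

\begin{lem}\label{caseI}
In Case I,
\[
\sigma_i=g_iE/D+\cS(0),
\]
where $g_i$ is the value of $w_i-\tau_{i'}Ew_{i'}$ at $j=0$. We have $|g_i|\lesssim1$. If $d=3$ and $m=0$, then $|g_i|\lesssim1/\log(2+1/\delta_0)$.
\end{lem}

\begin{proof}
Here $(1-\tau_i)/D\in\cS(0)$. If $w_1,w_2\in\cS_l(0)$, then \eqref{alg} shows that the right side of \eqref{rec} is in $\cS_l(0)$. Lemma~\ref{reg}(i) gives $\partial z_i\in\cS_l(0)$, so $w_i\in\cS_{l+1}(0)$. Starting from Lemma~\ref{apriori}, we obtain $\partial w_i\in\cS(0)$. Thus $w_i-\tau_{i'}Ew_{i'}=g_iE+\cS(1)$, which proves the first two claims.

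For $m=0$ we have $\cT_i\Phi_i=0$. Take $X=z_i$ and $y=\Phi_i$ in \eqref{green}, and let $j\to\infty$. By \eqref{Teq},
\begin{equation}\label{flux}
\sum_{j=0}^\infty\varpi\,\Phi_i\,\sigma_i=0 .
\end{equation}
If $d=3$, then $\varpi=1$, and \eqref{flux} gives $g_i\,h\sum\Phi_iE/D=O(1)$. The last claim follows, since $h\sum\Phi_iE/D\asymp\log(2+1/\delta_0)$.
\end{proof}

For Case II we need a comparison solution, uniformly in the position of the second singular point.

\begin{lem}\label{comp}
For $K\ge0$, the equation $\cB y+\lambda y/(N+K)=0$ has a positive increasing solution with $y\asymp(N+K)^{\alpha_m}$, uniformly in $j$ and $K$. For $m=0$ one can take $y=N+K$.
\end{lem}

\begin{proof}
The last statement follows from $\cB N=-\Lambda$. Let $m\ge1$, so that $2\Lambda\ge3$, and put $M=N+K$. The solution with $y(0)>0$ is positive and increasing, because \eqref{green} gives $b\,\Delta y=2\lambda\sum_{l\le j}\varpi y/M$. By Taylor's formula and \eqref{alm},
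\[
(\cB+\lambda/M)M^{\alpha_m}=O\big((K+1)M^{\alpha_m-2}\big).
\]
Put $\varphi=y/M^{\alpha_m}$, and apply \eqref{green} to the pair $y$, $M^{\alpha_m}$. Using the monotonicity of $y$ and the bound $\sum_{l\le j}\varpi M^{\alpha_m-2}\lesssim b\,M^{\alpha_m-2}$, we obtain
\[
|\Delta\varphi|\lesssim(K+1)M^{-2}\varphi .
\]
Since $\sum_j(K+1)M^{-2}\lesssim1$, we have $\varphi\lesssim\varphi(0)$. Moreover, $\varphi$ varies by at most a bounded factor in the range $M\ge C(K+1)$, for a large fixed $C$. For $M\le2C(K+1)$, the monotonicity of $y$ gives $\varphi\gtrsim\varphi(0)$. It remains to normalize by $\varphi(0)=1$.
\end{proof}

\begin{lem}\label{caseII}
In Case II, let $\gamma=\alpha_m$ if $m\ge1$ and $\gamma=\alpha$ if $m=0$. Then $s_i\in\cS(\gamma-1)$, and the following hold.

\textup{(i)} If $m=0$, then $s_i=C_i\Phi_i+\cS(\alpha)$ with bounded constants $C_i$.

\textup{(ii)} If $m=1$, then $f_1=\psi_0W+O(\delta^\alpha)$ for $t\le1$, where $\psi_0$ is a constant and $W\asymp\delta^{\alpha-1}$ is positive.
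\end{lem}

\begin{proof}
We first derive a scalar equation. Put $k_i'=k_i/(1-k_i)$ and $\kappa'=k_1'+k_2'\asymp\kappa$. By \eqref{alg}, $z_i=f_i-2(1+k_i')s_i$. Let
\[
F=\tfrac12(f_1+f_2),\qquad G=\tfrac12(s_1-s_2),\qquad \bar a=\tfrac12(a_1+a_2).
\]
From this relation and $f_i=a_i+s_i+Es_{i'}$ we get
\begin{gather}
s_{1,2}=\frac{F-\bar a}{1+E}\pm G,\qquad f_1-f_2=a_1-a_2+2(1-E)G,\label{id1}\\
2(1+E)G=a_1-a_2-z_1+z_2-2k_1's_1+2k_2's_2,\label{id2}\\
z_1+z_2=\frac{2(2+\kappa')\bar a}{1+E}-\chi F-2(k_1'-k_2')G,\label{id3}
\end{gather}
where
\[
\chi=\frac{2(1-E+\kappa')}{1+E}=t+\kappa'+\cS(2).
\]
By \eqref{ai}, $a_1-a_2\in\cS(1)$. Also $\bar a/(1+E)=\frac12A(0)+\cS(2)$, because the terms linear in $t$ cancel. Set $G_*=\frac14(z_2(0)-z_1(0))$ and
\[
X=(2+\kappa')A(0)-2(k_1'-k_2')G_*-z_1-z_2 .
\]
Then \eqref{id3} becomes
\begin{equation}\label{XF}
X=\chi F+2(k_1'-k_2')(G-G_*)+\cS(2).
\end{equation}
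Add the two equations \eqref{rec}. Using $c_1+c_2=h+O(h^3)$, \eqref{id1} and \eqref{XF}, we obtain
\begin{equation}\label{scalar}
h^{-1}\cB X+\frac{\lambda X}{t+\kappa'}=Y,
\end{equation}
where
\begin{equation}\label{Y}
Y=\cS(1)F+\cS(0)(G-G_*)+\cS(1)G+\cS(1)z_1+\cS(1)z_2+\cS(1).
\end{equation}
Let $y\asymp\delta^{\alpha_m}$ be $h^{\alpha_m}$ times the solution in Lemma~\ref{comp} with $K=\kappa'/h$, and put $\psi=X/y$. Since $y$ is increasing, \eqref{green} gives
\begin{equation}\label{psi}
|\partial\psi(j)|\lesssim\delta(j)^{-\alpha_m}\max_{l\le j}|Y(l)|.
\end{equation}

We use \eqref{psi} twice, on an arbitrary fixed range $t\le T$ with $T\ge1$. By Lemma~\ref{apriori} and \eqref{alg}, we have $z_i=O(1)$ and $s_i,F=O(1/\delta)$. Then $G=O(1)$ by \eqref{id2}, and so $Y=O(1)$. At $t\approx T$ we have $\psi=O(1)$. Summing \eqref{psi} downwards from there gives $\psi=O(1)$ if $m\ge1$, and $\psi=O(\log(2+1/\delta))$ if $m=0$. In either case $X=O(\delta^\gamma)$. It follows from the definition of $X$ that
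\begin{equation}\label{wsum}
w_1+w_2=O(\delta^\gamma).
\end{equation}

Now write
\begin{equation}\label{sigsum}
\sigma_i=\frac{w_1+w_2}{D}-\frac{1+\tau_{i'}E}{D}\,w_{i'},\qquad \frac{1+\tau_{i'}E}{D}\in\cS(0).
\end{equation}
This shows that $s_i\in\cS_0(\gamma-1)$. Suppose that $z_i\in\cS_l(0)$ and $s_i\in\cS_l(\gamma-1)$ for $i=1,2$. Then \eqref{rec} and Lemma~\ref{reg}(i) give $\partial z_i\in\cS_l(\gamma-1)$. Hence $z_i-z_i(0)\in\cS_{l+1}(\gamma)$, and $w_1+w_2\in\cS_{l+1}(\gamma)$ by \eqref{wsum}. By \eqref{sigsum}, $s_i\in\cS_{l+1}(\gamma-1)$. By induction, $s_i\in\cS(\gamma-1)$ and $z_i-z_i(0)\in\cS(\gamma)$. From \eqref{id2} we then get $G-G_*\in\cS(\gamma)$.

Let $m\le1$, so that $\gamma=\alpha$. Now \eqref{Y} shows that $Y\in\cS(\alpha)$. Summing \eqref{psi} upwards from $j=0$ gives
\[
\psi-\psi_0=O(\delta^{1+\alpha-\alpha_m}),\qquad \psi_0:=\psi(0).
\]
In particular, $\psi_0$ is bounded. Thus $X-\psi_0y=O(\delta^{1+\alpha})$. This difference also solves \eqref{scalar}, so Lemma~\ref{reg}(i) and induction place it in $\cS(1+\alpha)$. By \eqref{XF},
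\[
F=\psi_0\,y/\chi+\cS(\alpha).
\]
For $m=1$, this and \eqref{id1} give (ii) with $W=y/\chi$. For $m=0$ we have $y=t+\kappa'$, so $F=\psi_0+\cS(\alpha)$. Then (i) follows from \eqref{id1} and $\Phi_i=1+\cS(1)$.
\end{proof}

\section{Proof of the estimate}

We first treat a single mode. Apply Lemma~\ref{point}, for each order up to $n$, to the terms in the decompositions of $s_i$ just obtained. These terms are decaying by Lemma~\ref{apriori}. In Case I we get
\[
\|u_i\|_{C^n(\overline{B_i})}\lesssim|g_i|(1+\delta_0^{m-1-n})+1+\delta_0^{m-n}\lesssim M_n .
\]
In Case II we get the bound $1+\delta_0^{\alpha-n}$ for $m=0$, since $C_i\Phi_i$ are the coefficients of a constant. For $m\ge1$ we get $1+\delta_0^{\alpha_m-1+m-n}$. Both are $O(M_n)$, because $\alpha_m-1+m\ge\alpha$ for $m\ge1$.

Outside $B_i$, the function $u_i$ is the Kelvin transform of its restriction to $B_i$, so it obeys the same bound there. By \eqref{dec}, this proves \eqref{est} for each mode, with a constant depending on $P$.

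Now let $u$ be any solution with $|u|\le1$. Put $r=|x'|$ and $m_0=2n+1$. Expand
\[
u=\sum_YU_Y(r,x_d)\,Y(x'/r)
\]
in orthonormal spherical harmonics on $S^{d-2}$. The finitely many terms of degree $m\le m_0$ have been dealt with. Let $\tilde u$ be the sum of the others. We claim that
\begin{equation}\label{high}
|\tilde u|\lesssim r^{m_0-1},\qquad |x|\le R_2 .
\end{equation}

Let $u^*=P(x')v$ be the solution in $\mathbb R^d$ with $u^*-P\to0$ at infinity, where $P$ has degree $m_0$. It is a mode with $H=P$. Put $U^*=r^{m_0}v$. In both cases of Section~5 we have $s_i\in\cS(-1)$. So, by Lemma~\ref{point}, the layer potentials of $u^*$ are bounded in $C^{m_0-1}(\overline{B_i})$. The Taylor polynomial in $x'$ of degree $m_0-2$ of a mode of order $m_0$ vanishes. Hence these potentials are $O(r^{m_0-1})$ in $B_i$, and also outside $B_i$ by the Kelvin transform. Thus $|U^*|\lesssim r^{m_0-1}$ for $|x|\le R_2$.

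The profile $U$ of a mode of order $m\ge1$ satisfies
\begin{equation}\label{prof}
\iint k\Big(\nabla U\cdot\nabla\phi+\frac{m(m+d-3)}{r^2}U\phi\Big)r^{d-2}\,dr\,dx_d=0
\end{equation}
for all $\phi$ that vanish on the outer boundary and have $\iint(|\nabla\phi|^2+\phi^2/r^2)r^{d-2}<\infty$. Testing with a positive part gives the comparison principle for \eqref{prof}. Since $v\to1$ at infinity, it follows that $v\ge0$. For $|x|>R_1$, $v$ is an axially symmetric harmonic function in dimension $d+2m_0$. Hence $v\ge1-(R_1/|x|)^{d+2m_0-2}$, and $U^*\gtrsim r^{m_0}$ on $|x|=R_2$.

Near $|x|=R_2$, all derivatives of $u$ are bounded. So on this sphere $|U_Y|\lesssim m^{-q}r^{m_0}$ for every $q$, where $m>m_0$ is the degree of $Y$ and the constant is independent of $Y$. The nonnegative function $U^*$ is a supersolution of \eqref{prof} for $m>m_0$. Therefore $|U_Y|\lesssim m^{-q}U^*$ in $|x|\le R_2$. Summation over $Y$ gives \eqref{high}.

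Finally, let $|x|\le R'$. The powers of $x$ with respect to the two spheres are
\[
|x|^2+c^2-2cx_d\coth h_1\qquad\text{and}\qquad|x|^2+c^2+2cx_d\coth h_2 .
\]
One of them is at least $|x|^2+c^2$. So if $\ell$ is a small fixed multiple of $|x|^2+c^2$, the ball of radius $\ell$ about $x$ meets at most one sphere. On this ball $|\tilde u|\lesssim\ell^{(m_0-1)/2}=\ell^n$ by \eqref{high}.

Rescale the ball to unit size. The transmission conditions across the one interface are
\[
u^{\rm in}=u^{\rm out},\qquad \varsigma\,\partial_\nu u^{\rm in}=(1-\varsigma)\,\partial_\nu u^{\rm out},\qquad \varsigma=\frac{k_i}{1+k_i}.
\]
They satisfy the complementing condition for every $\varsigma$ in the compact interval $[0,1]$. Hence the local Schauder estimates of Agmon, Douglis and Nirenberg~\cite{ADN} hold uniformly in $k_i$. They bound the derivatives on either side, in a smaller ball, by the supremum of the solution. Scaling back, we get $|\nabla^n\tilde u(x)|\lesssim1$. This proves \eqref{est}.

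\section{Two examples}

We complete the proof of Theorem~\ref{main} by considering uniform applied fields. Let $u$ be the solution in $\mathbb R^d$ with $u-H\to0$ at infinity, where $H=x_d$ or $H=x_1$. Let $S$ be the maximum of $|u-H|$ on $|x|=R_1$. On $|x|=R$ we have $|u-H|\le(R_1/R)^{d-2}S$. The maximum principle in $|x|\le R$ then gives $S\le(R_1/R)^{d-2}S+C$. Hence $u$ is bounded in $|x|\le R$, uniformly in all parameters.

Put $\Gamma=\sup_{|x|\le R'}|\nabla u|$. We must show that $\Gamma\gtrsim M_1$. Since $H$ is recovered from the Cauchy data of $u$ on $|x|=R'$, we have $\Gamma\gtrsim1$. So we may assume that $\delta_0$ is small. Then $k_1,k_2$ are both large or both small.

\medskip
\noindent\textit{Good conductors in an axial field.}
Let $k_1,k_2$ be large and $H=x_d$. Then $m=0$, and $A(t)=ct/(\lambda h)$ by \eqref{gen}. Put $\psi_i=z_i/\Phi_i$ and $C_i=\psi_i(0)$. We have $(1-\tau_i)|\sigma_i|\lesssim\kappa/\delta\le\sqrt{\kappa/t}$. So \eqref{green} and \eqref{Teq} give $|\psi_i-C_i|\lesssim\sqrt{\kappa t}$ for $t\le T$.

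Write $\langle X\rangle_i=h^{2\lambda}\sum_j\varpi\Phi_i^2X$, and set
\[
I_i=\Big\langle\frac1D\Big\rangle_i,\qquad
J_i=\Big\langle\frac{1-\tau_{i'}\Phi_{i'}^2}{D}\Big\rangle_i,\qquad
K_i=\Big\langle\frac{(1+\tau_{i'}\Phi_{i'}^2)A}{D}\Big\rangle_i .
\]
Then $J_i\asymp K_i\asymp1$ and $J_i\le I_i\asymp I$, where $I=\log(1/\delta_0)$ for $d=3$ and $I=1$ for $d\ge4$. Replace $\psi_i$ by $C_i$ in \eqref{flux}. After multiplication by $h^{2\lambda}$, the error is at most $C_T\sqrt\kappa+C\e^{-\eta T}$, which can be made $o(1)$ as $\kappa\to0$. We obtain
\begin{align*}
(C_1-C_2)I_1+C_2J_1&=K_1+o(1),\\
(C_2-C_1)I_2+C_1J_2&=-K_2+o(1).
\end{align*}
It follows that
\[
(C_1-C_2)\Big(\frac{I_1}{J_1}+\frac{I_2}{J_2}-1\Big)=\frac{K_1}{J_1}+\frac{K_2}{J_2}+o(1).
\]
Thus $g_1=C_1-C_2+O(\delta_0)\gtrsim1/I$. Choose $j$ with $t\asymp\delta_0$ and $D(j)\ge2D(0)$. Lemma~\ref{caseI} then gives
\begin{equation}\label{low1}
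|s_1(j)-s_1(0)|\gtrsim\frac1{I\delta_0}.
\end{equation}

On the other hand, let $\Omega$ be the jump of the normal derivative of $u$ across $\partial B_1$, so that $|\Omega|\le2\Gamma$. Up to a fixed factor, $\Omega$ equals $c^{-1}p^{\lambda+1}\sum Ns_1(j)C_j^\lambda(\mu)$. By orthogonality,
\[
s_1(j)=\text{const}\cdot c\int_0^\pi\Omega\,p^{-\lambda-1}\frac{C_j^\lambda(\cos\theta)}{C_j^\lambda(1)}\sin^{2\lambda}\theta\,d\theta,
\]
with a constant depending only on $d$. We have $p^{-\lambda-1}\sin^{2\lambda}\theta\lesssim\theta^{-2}$ and
\[
\big|1-C_j^\lambda(\cos\theta)/C_j^\lambda(1)\big|\le\min(2,j^2\theta^2).
\]
Hence $|s_1(j)-s_1(0)|\lesssim t\,\Gamma$. With \eqref{low1}, this gives $\Gamma\gtrsim1/(I\delta_0^2)\asymp M_1$.

\medskip
\noindent\textit{Poor conductors in a transverse field.}
Let $k_1,k_2$ be small and $H=x_1$. Then $m=1$, $a_i=\Phi_i$ and $u=x_1v$. As in the insulated problem \cite{DLY}, $x_1$ is a subsolution in the half-space $x_1>0$. Indeed, if $\phi\ge0$ vanishes on $x_1=0$, then
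\[
\int_{x_1>0}k\nabla(u-x_1)\cdot\nabla\phi=\sum_i(1-k_i)\int_{\partial B_i\cap\{x_1>0\}}\phi\,\nu_1\ge0,
\]
where $\nu$ is the outer normal. Taking for $\phi$ the negative part of $u-x_1$ shows that $v\ge1$.

Evaluate this inequality at the point $\mu=1$, $\xi=h_1+Lh$ of $B_1$, where $1\le L\le1/h$. By \eqref{coef},
\[
\sum_j\varpi\,\e^{-Lt}f_1\ge\sum_j\varpi\,\e^{-Lt}\Phi_1 .
\]
Divide by $\sum\varpi\,\e^{-Lt}$, and use Lemma~\ref{caseII}(ii) for $t\le1$ and Lemma~\ref{apriori} for $t\ge1$. We get
\[
C\max(\psi_0,0)\,L^{1-\alpha}+C(\kappa^\alpha+L^{-\alpha})\ge1-C/L .
\]
Fix $L$ large. Then $\psi_0\gtrsim1$ for small $\delta_0$, and so $f_1(0)\gtrsim\delta_0^{\alpha-1}$.

Finally, $|v|\le\Gamma$ on $\partial B_1$ by the mean value theorem. Since $\sin^2\theta\le2p$, orthogonality gives
\[
|f_1(0)|\lesssim\int_0^\pi|v|\,(2p)^{-\Lambda}\sin^{2\Lambda}\theta\,d\theta\lesssim\Gamma .
\]
Hence $\Gamma\gtrsim\delta_0^{\alpha-1}=M_1$, and the proof of Theorem~\ref{main} is complete.

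\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \textit{Comm. Pure Appl. Math.} \textbf{17} (1964).
\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee and M. Lim, Optimal estimates for the electric field in two dimensions, \textit{J. Math. Pures Appl.} \textbf{88} (2007).
\bibitem{AKL} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, \textit{Math. Ann.} \textbf{332} (2005).
\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. J. Smith and K. Levin, Damage analysis of fiber composites I, \textit{Comput. Methods Appl. Mech. Engrg.} \textbf{172} (1999).
\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, \textit{Arch. Ration. Mech. Anal.} \textbf{193} (2009).
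\bibitem{BO} G. K. Batchelor and R. W. O'Brien, Thermal or electrical conduction through a granular material, \textit{Proc. Roy. Soc. London A} \textbf{355} (1977).
\bibitem{BV} E. Bonnetier and M. Vogelius, An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section, \textit{SIAM J. Math. Anal.} \textbf{31} (2000).
\bibitem{CL} L. Cao and Y. Li, Linear difference equations with a transition point at the origin, arXiv preprint (2013).
\bibitem{DL} H. Dong and H. Li, Optimal estimates for the conductivity problem by Green's function method, \textit{Arch. Ration. Mech. Anal.} \textbf{231} (2019).
\bibitem{DLY} H. Dong, Y. Y. Li and Z. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, \textit{J. Eur. Math. Soc.} \textbf{27} (2025).
\bibitem{DY} H. Dong and Z. Yang, Optimal estimates for transmission problems including relative conductivities with different signs, \textit{Adv. Math.} \textbf{428} (2023).
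\bibitem{DZ} H. Dong and H. Zhang, On an elliptic equation arising from composite materials, \textit{Arch. Ration. Mech. Anal.} \textbf{222} (2016).
\bibitem{GN} A. Goyette and A. Navon, Two dielectric spheres in an electric field, \textit{Phys. Rev. B} \textbf{13} (1976).
\bibitem{JK} Y.-G. Ji and H. Kang, Spectrum of the Neumann--Poincar\'e operator and optimal estimates for transmission problems in the presence of two circular inclusions, \textit{Int. Math. Res. Not.} (2023).
\bibitem{LN} Y. Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, \textit{Comm. Pure Appl. Math.} \textbf{56} (2003).
\bibitem{LV} Y. Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, \textit{Arch. Ration. Mech. Anal.} \textbf{153} (2000).
\bibitem{LiYang} Y. Y. Li and Z. Yang, Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, \textit{Math. Ann.} \textbf{385} (2023).
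\bibitem{LY} M. Lim and K. Yun, Blow-up of electric fields between closely spaced spherical perfect conductors, \textit{Comm. Partial Differential Equations} \textbf{34} (2009).
\bibitem{Love} J. D. Love, Dielectric sphere-sphere and sphere-plane problems in electrostatics, \textit{Quart. J. Mech. Appl. Math.} \textbf{28} (1975).
\bibitem{PX} P. Petrushev and Y. Xu, Localized polynomial frames on the interval with Jacobi weights, \textit{J. Fourier Anal. Appl.} \textbf{11} (2005).
\bibitem{WW} Z. Wang and R. Wong, Linear difference equations with transition points, \textit{Math. Comp.} \textbf{74} (2005).
\bibitem{Wei} B. Weinkove, The insulated conductivity problem, effective gradient estimates and the maximum principle, \textit{Math. Ann.} \textbf{385} (2023).
\bibitem{Yun} K. Yun, An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions, \textit{J. Differential Equations} \textbf{261} (2016).
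\end{thebibliography}

\end{document}
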